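\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\wds}{\stackrel{w}{\ll}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The sharp constant for weak differential subordination]
{The sharp constant for weak differential subordination of general
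martingales in UMD Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the best constant $\kappa_{p,X}$ in the $L^p$-inequality for
arbitrary weakly differentially subordinated martingales with values in a
Banach space $X$. It is the same as for continuous martingales, and for real
$X$ it equals the norm of one explicit Fourier multiplier on $L^p(\R;X)$.
For real $X$ it was known that $\kappa_{p,X}$ lies between the maximum and the
sum of the UMD constant and the norm of the Hilbert transform. We show that
neither bound can be improved: every triple of numbers which satisfies these
inequalities strictly is, after multiplication by any large enough factor, the
triple of constants of a finite dimensional space.
\end{abstract}

\maketitle

\section{Introduction}

Sharp martingale inequalities and exact norms of Fourier multipliers tend to
come in pairs. Let $X$ be a real Banach space and $1<p<\infty$. Geiss,
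Montgomery-Smith and Saksman \cite{GMS} proved that the UMD constant
$\beta_{p,X}$ is the norm of the second order Riesz transform $R_1^2-R_2^2$ on
$L^p(\R^2;X)$. Os\c{e}kowski and Yaroslavtsev \cite{OY} proved that the norm
$\hbar_{p,X}$ of the Hilbert transform on $L^p(\R;X)$ is the best constant in
an inequality for orthogonal martingales. The two martingale inequalities are
special cases of a single one, whose best constant is the subject of this
paper.

Following Yaroslavtsev \cite{Y18}, an $X$-valued martingale $N$ is called
\emph{weakly differentially subordinated} to an $X$-valued martingale $M$,
written $N\wds M$, if for every $x^*\in X^*$, almost surely,
\[
 |\langle N_0,x^*\rangle|\le|\langle M_0,x^*\rangle|
 \quad\text{and}\quad
 [\langle M,x^*\rangle]-[\langle N,x^*\rangle]\ \text{ is nondecreasing}.
\]
We write $\kappa_{p,X}$ for the least $\kappa\in[1,\infty]$ such that
\begin{equation}\label{eq:main}
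 \E\|N_t\|^p\le\kappa^p\,\E\|M_t\|^p,\qquad t\ge0,
\end{equation}
whenever $N\wds M$, and $\kappa^c_{p,X}$ for the least constant when $M$ and
$N$ are also required to be continuous. For a Hilbert space,
$\kappa_{p,X}=p^*-1$ by the work of Burkholder \cite{Burk84} and Wang
\cite{Wang}; here $p^*=\max\{p,p'\}$ and $p'=p/(p-1)$. The main result of
\cite{Y18} treats general spaces under a restriction on the martingales.

\begin{theorem}[{\cite[Theorem 3.18]{Y18}}]\label{thm:Y}
For purely discontinuous martingales the best constant in \eqref{eq:main} is
$\beta_{p,X}$.
\end{theorem}

Without this restriction only estimates have been available. For real $X$ the
bounds $\kappa^c_{p,X}\le\beta_{p,X}^2$ and
$\kappa_{p,X}\le\beta_{p,X}^2(\beta_{p,X}+1)$ were obtained in \cite{Y19}, and
the best result known to us is
\begin{equation}\label{eq:OY}
 \max\{\beta_{p,X},\hbar_{p,X}\}\le\kappa_{p,X}\le\beta_{p,X}+\hbar_{p,X},
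\end{equation}
see \cite[Theorem 3.1 and Subsection 4.4]{OY}. It was conjectured in
\cite[Conjecture 5.7]{Y18} that $\kappa^c_{p,X}\le C_p\beta_{p,X}$. This is
ruled out by recent examples of Lorist and van Neerven \cite{LvN}, in which
either one of $\beta_{p,X}$, $\hbar_{p,X}$ is of the order of the square of the
other. Three questions remain. Is $\kappa_{p,X}$ larger than $\kappa^c_{p,X}$?
Is it the norm of a Fourier multiplier? Is it equal to
$\max\{\beta_{p,X},\hbar_{p,X}\}$, as it is for Hilbert spaces? We answer all
three.

\begin{theorem}\label{thm:introA}
Let $X$ be a real or complex Banach space and $1<p<\infty$. Then
\[
 \kappa_{p,X}=\kappa^c_{p,X}\le\beta_{p,X}^2 .
\]
If $X$ is real, then also $\kappa_{p,X}\le\hbar_{p,X}^2$, and
\begin{equation}\label{eq:intromult}
 \kappa_{p,X}=\|T_{m_*}\|_{\mathcal L(L^p(\R;X))}
 =\lim_{s\to0}\|T_{m_s}\|_{\mathcal L(L^p(\R;X))},
\end{equation}
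where $T_{m_*}$ and $T_{m_s}$, $s\ne0$, are the Fourier multipliers with symbols
\[
 m_*(\xi)=\int_0^\infty ve^{-v}
 \exp\Bigl(i\sign(\xi)\sqrt{\bigl|\log(v/|\xi|)\bigr|}\Bigr)\ud v,
 \qquad m_s(\xi)=|\xi|^{\,is\sign(\xi)} .
\]
\end{theorem}

Thus the hypothesis of pure discontinuity in Theorem \ref{thm:Y} is removed,
and the constant remains sharp. The reason behind \eqref{eq:intromult} is that
over the reals the extremal pairs come from rotating the increments of a planar
Brownian motion. The angles $0$ and $\pi$ correspond to $\beta_{p,X}$, the angle
$\pi/2$ corresponds to $\hbar_{p,X}$, and the symbols above run slowly through
all angles. Our second result shows that using several angles together can cost
up to twice as much as using them separately.

\begin{theorem}\label{thm:introB}
Let $1<p<\infty$, and let $a,b,c>0$ satisfy $\max\{a,b\}<c<a+b$. Then for every
sufficiently large $t$ there is a finite dimensional real Banach space $X$ with
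\[
 \beta_{p,X}=at,\qquad \hbar_{p,X}=bt,\qquad \kappa_{p,X}=ct .
\]
\end{theorem}

So both sides of \eqref{eq:OY} are optimal for every $p$ and every prescribed
ratio $\beta_{p,X}/\hbar_{p,X}$. In particular $\kappa_{p,X}$ is not a function
of $\beta_{p,X}$ and $\hbar_{p,X}$, and the supremum of
$\kappa_{p,X}/\max\{\beta_{p,X},\hbar_{p,X}\}$ over all real UMD spaces is $2$.

\medskip

Several of our tools are known. The special function of Section \ref{sec:wds}
is built by Burkholder's method \cite{Burk86} and combined with It\^o's formula
as in \cite{Wang,Y18,Y19}; convexity in the second variable also plays a role
in \cite{OY,YSO}. Section \ref{sec:mult} uses the Gundy--Varopoulos
representation \cite{GV,BW} and Bourgain's transference \cite{Bour83,GMS}. The
limit in \eqref{eq:intromult} is modelled on Hyt\"onen's formula for the
complex UMD constant as the limit of the norms of $(-\Delta)^{is}$, see
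\cite[Section 7]{Hyt}. Theorem \ref{thm:introB} takes the examples of
\cite{LvN} as an input. The new step there is a construction which adds the
constants of two given spaces (Proposition \ref{prop:add}).

\section{Preliminaries}

\subsection{UMD Banach spaces}
Banach spaces are nonzero and over $\K\in\{\R,\C\}$, exponents lie in
$(1,\infty)$, and $\|\cdot\|_p$ is the norm of a Bochner space. The constant
$\beta_{p,X}$ is the least $\beta\le\infty$ such that
$\|\sum_j\eps_jd_j\|_p\le\beta\|\sum_jd_j\|_p$ for all finite $X$-valued
martingale difference sequences $(d_j)$ and all $\eps_j\in\K$ of modulus one.
The UMD spaces are those for which it is finite; see \cite{HNVW}.

If $T$ is a bounded operator on a scalar $L^p$-space, let $\|T\|_{p,X}\le\infty$
be the norm of $T\otimes\mathrm{id}_X$ on $L^p\otimes X$. Lifting the values of
simple functions shows that
\begin{equation}\label{eq:quot}
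 \|T\|_{p,X/E}\le\|T\|_{p,X}
\end{equation}
for every closed subspace $E$ of $X$. In particular $\beta_{p,X}$ and
$\hbar_{p,X}$ do not increase on passing to quotients.

\subsection{Martingales and quadratic variation}
Filtrations satisfy the usual conditions, and martingales are c\`adl\`ag.
Covariations $[\,\cdot\,,\cdot\,]$ start at zero, and
$[\,\cdot\,,\cdot\,]^c$ is their continuous part. For a complex martingale $L$
we put $[L]=[\re L]+[\im L]$. We refer to \cite[Chapter 26]{Kal} for stochastic
calculus. We shall need the following special case of \cite[Theorem 3.1 and
Subsection 4.1]{OY}.

\begin{theorem}[Os\c{e}kowski, Yaroslavtsev]\label{thm:orth}
Let $X$ be real and finite dimensional. Then $\hbar_{p,X}$ is also the norm of
the conjugate function operator on $L^p(\T;X)$. If $N\wds M$, and $M,N$ are
\emph{orthogonal} in the sense that $N_0=0$ and
$[\langle M,x^*\rangle,\langle N,x^*\rangle]=0$ for all $x^*\in X^*$, then
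$\|N_t\|_p\le\hbar_{p,X}\|M_t\|_p$ for $t\ge0$.
\end{theorem}

\subsection{Stochastic integration}
Let $W$ be a Brownian motion in $\R^r$ which generates the filtration and the
$\sigma$-algebra of $\Omega$. Let $A$ be a predictable process of $r\times r$
matrices, orthogonal if $\K=\R$ and unitary if $\K=\C$. Each
$F\in L^p(\Omega)$ can be written as $\E F+\int_0^\infty h\ud W$ with a
predictable row vector $h$, and we set
\[
 S_AF=\int_0^\infty hA\ud W .
\]
By the Burkholder--Davis--Gundy inequalities $S_A$ is bounded on $L^p(\Omega)$.
For $F\in L^p(\Omega)\otimes X$ the martingales generated by $F$ and $S_AF$ are
continuous. Since $|hA|=|h|$, the second is weakly differentially subordinated
to the first. Hence
\begin{equation}\label{eq:SA}
 \|S_A\|_{p,X}\le\kappa^c_{p,X}.
\end{equation}

\section{UMD Banach spaces and weak differential subordination}\label{sec:wds}

Let $\cA_\R=SO(2)$, and let $\cA_\C$ be the set of unitary matrices of all
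sizes. In this section we prove the following two theorems.

\begin{theorem}\label{thm:general}
Let $X$ be a Banach space over $\K$. Then
\[
 \kappa_{p,X}=\kappa^c_{p,X}=\sup_A\|S_A\|_{p,X},
\]
where $A$ runs over the predictable processes with values in $\cA_\K$, each of
a fixed size. Moreover $\beta_{p,X}\le\kappa_{p,X}\le\beta_{p,X}^2$, and if
$\K=\R$, then
$\kappa_{p,X}\le\min\{\hbar_{p,X}^2,\,\beta_{p,X}+\hbar_{p,X}\}$.
\end{theorem}

For $\K=\R$ we call a pair of martingales $M,N$ \emph{symmetric} if
\[
 [\langle M,x^*\rangle,\langle N,y^*\rangle]^c
 =[\langle M,y^*\rangle,\langle N,x^*\rangle]^c,\qquad x^*,y^*\in X^* .
\]

\begin{theorem}\label{thm:symm}
Let $X$ be real. For symmetric pairs with $N\wds M$ the best constant in
\eqref{eq:main} is $\beta_{p,X}$.
\end{theorem}

Theorem \ref{thm:symm} is a by-product of the proof, and will be used in
Section \ref{sec:hilb}. It contains the real case of Theorem \ref{thm:Y}, and
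also the estimates for stochastic integrals in \cite[Theorems 5.10 and
5.13]{Y18}; compare \cite[Section 3]{GMS}.

\subsection{Discrete case}
In this subsection $X$ is finite dimensional, and $\cA$ is a set of orthogonal
(if $\K=\R$) or unitary (if $\K=\C$) matrices.

\begin{defi}
An \emph{$\cA$-pair} is a pair of random variables
\[
 f=\sum_{k=1}^n\Phi_k\sigma_k,\qquad g=\sum_{k=1}^n\Phi_kA_k\sigma_k,
 \qquad n\ge0 .
\]
Here $A_k\in\cA$ is deterministic and of size $r_k$, the $\sigma_k$ are
independent and uniformly distributed on the unit spheres of $\R^{r_k}$, and
$\Phi_k$ is a bounded Borel function of $\sigma_1,\dots,\sigma_{k-1}$ with
values in $\mathcal L(\K^{r_k},X)$. We denote by $\kappa^{\cA}_{p,X}$ the least
$\kappa$ such that $\|g\|_p\le\kappa\|f\|_p$ for all $\cA$-pairs.
\end{defi}

If $\K=\R$ and $\R^2$ is identified with $\C$, the $\cA_\R$-pairs are the
functions on $\T^n$ of the form
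\begin{equation}\label{eq:rot}
 \begin{split}
 f(z)&=\sum_{k=1}^n\re\bigl(z_k\phi_k(z_1,\dots,z_{k-1})\bigr),\\
 g(z)&=\sum_{k=1}^n\re\bigl(a_kz_k\phi_k(z_1,\dots,z_{k-1})\bigr),
 \end{split}
\end{equation}
with $a_k\in\T$ and $\phi_k:\T^{k-1}\to X+iX$. By density, trigonometric
polynomials $\phi_k$ suffice for computing $\kappa^{\cA_\R}_{p,X}$.

The partial sums of an $\cA$-pair need not be weakly differentially
subordinated. They become so when each step is filled in by a Brownian path.

\begin{lemma}\label{lem:embed}
Every $\cA$-pair has the law of $(M_\infty,N_\infty)$ for bounded continuous
martingales $M=\int\Phi\ud W$ and $N=\int\Phi A\ud W$. Here $W$ is a Brownian
motion of dimension $\max_kr_k$, and $A$ is predictable with values among the
matrices $A_k\oplus I$ and $I$. In particular $N\wds M$ and
$N_\infty=S_AM_\infty$.
\end{lemma}

\begin{proof}
Let $P_k$ be the projection onto the first $r_k$ coordinates. Put $\tau_0=0$ and
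\[
 \tau_k=\inf\{t>\tau_{k-1}:|P_k(W_t-W_{\tau_{k-1}})|=1\},\qquad
 \sigma_k=P_k(W_{\tau_k}-W_{\tau_{k-1}}).
\]
These $\sigma_k$ have the required joint law. Take $\Phi=\Phi_kP_k$ and
$A=A_k\oplus I$ on $(\tau_{k-1},\tau_k]$, and $\Phi=0$, $A=I$ after $\tau_n$.
\end{proof}

\begin{lemma}\label{lem:bounds}
We have $\kappa^{\{\pm1\}}_{p,X}\le\beta_{p,X}$ and
$\kappa^{\cA_\K}_{p,X}\le\beta_{p,X}^2$. If $\K=\R$, then also
$\kappa^{\cA_\R}_{p,X}\le\min\{\hbar_{p,X}^2,\,\beta_{p,X}+\hbar_{p,X}\}$.
\end{lemma}

\begin{proof}
The real and imaginary parts of a symmetric unitary matrix are commuting real
symmetric matrices, so such a matrix is diagonal in a real orthonormal basis.
The coordinates of $\sigma_k$ in any real orthonormal basis form a martingale
difference sequence. Thus, if all $A_k$ are symmetric, $g$ is a martingale
transform of $f$ by unimodular scalars, and $\|g\|_p\le\beta_{p,X}\|f\|_p$.
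This includes the first claim.

Every $A\in\cA_\K$ is a product $A'A''$ of two symmetric orthogonal or unitary
matrices. Indeed, a rotation is a product of two reflections, and a unitary
matrix with diagonalization $VDV^*$ equals $(VDV^T)(\overline VV^*)$. Passing
from $f$ to $g$ through $\sum_k\Phi_kA_k'\sigma_k$ gives the second claim.

Let $\K=\R$, and let $M,N$ be as in Lemma \ref{lem:embed}. Put
$L=\int\Phi\ud W'$, where $W'$ is an independent copy of $W$ (cf.\ \cite{YSO}).
Then $N\wds L\wds M$, and both pairs are orthogonal. Applying
Theorem~\ref{thm:orth} twice gives $\|g\|_p\le\hbar_{p,X}^2\|f\|_p$. Finally,
in the notation of \eqref{eq:rot},
\[
 g=\sum_k(\re a_k)\re(z_k\phi_k)+\sum_k(\im a_k)\re(iz_k\phi_k).
\]
By convexity the first sum has norm at most $\beta_{p,X}\|f\|_p$. The second is
the terminal value of $\frac12\int\Phi(A-A^T)\ud W$, which is orthogonal and
weakly differentially subordinated to $M$. Its norm is therefore at most
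$\hbar_{p,X}\|f\|_p$.
\end{proof}

\begin{prop}\label{prop:U}
Let $\kappa^{\cA}_{p,X}<b<\infty$. Then there is a continuous function
$U:X\times X\to\R$ such that, for all $x,y\in X$,
\begin{enumerate}
 \item $U(x,y)\ge\|y\|^p-b^p\|x\|^p$;
 \item $U(\lambda x,\lambda y)=|\lambda|^pU(x,y)$ for all $\lambda\in\R$;
 \item $U(x,\cdot)$ is convex;
 \item $\E\,U(x+\Phi\sigma,y+\Phi A\sigma)\le U(x,y)$ whenever $A\in\cA$ has
 size $r$, $\Phi\in\mathcal L(\K^r,X)$, and $\sigma$ is uniform on the unit
 sphere of $\R^r$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $u_{f,g}(x,y)=\E\|y+g\|^p-b^p\,\E\|x+f\|^p$, and let $U$ be the supremum of
$u_{f,g}$ over all $\cA$-pairs. If $\|x\|,\|y\|\le\rho\le\|f\|_p$, then
\[
 u_{f,g}(x,y)\le(\rho+\kappa^{\cA}_{p,X}\|f\|_p)^p-b^p(\|f\|_p-\rho)^p .
\]
The right side tends to $-\infty$ as $\|f\|_p\to\infty$, whereas
$u_{0,0}(x,y)\ge-b^p\rho^p$. So on a bounded set the supremum may be restricted
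to pairs with $\|f\|_p,\|g\|_p\le C$. The corresponding $u_{f,g}$ are uniformly
bounded and uniformly Lipschitz on that set. Hence $U$ is finite and
continuous. Properties (1)--(3) are immediate from the definition and the
equality $U(0,0)=0$.

To prove (4), fix $\eps>0$. By continuity and compactness there are a finite
Borel partition $(D_j)$ of the sphere and $\cA$-pairs $(f^j,g^j)$ such that
$u_{f^j,g^j}\ge U-\eps$ at all the points $(x+\Phi v,y+\Phi Av)$, $v\in D_j$.
Realize these pairs independently of each other and of $\sigma$, and put
\[
 f=\Phi\sigma+\sum_j\mathbf 1_{D_j}(\sigma)f^j,\qquad
 g=\Phi A\sigma+\sum_j\mathbf 1_{D_j}(\sigma)g^j .
\]
Listing the steps of the pairs $(f^j,g^j)$ one after another, we see that
$(f,g)$ is an $\cA$-pair. Conditioning on $\sigma$ gives
\[
 U(x,y)\ge u_{f,g}(x,y)\ge\E\,U(x+\Phi\sigma,y+\Phi A\sigma)-\eps.\qedhere
\]
\end{proof}

\subsection{Continuous time case}
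The next lemma lets one function control both the jump terms and the second
order terms of It\^o's formula. Let $B$ be a real quadratic form on
$\K^d\times\K^d$, viewed as a real vector space. For $d\times r$ matrices
$\Phi,\Psi$ we write $B(\Phi,\Psi)=\sum_{j=1}^rB(\Phi e_j,\Psi e_j)$. Being a
trace, this satisfies
\begin{equation}\label{eq:trace}
 B(\Phi O,\Psi O)=B(\Phi,\Psi)\quad\text{for every real orthogonal matrix }O.
\end{equation}

\begin{lemma}\label{lem:linalg}
Suppose that $B(0,k)\ge0$ for all $k\in\K^d$, and that
$\Psi\Psi^*\le\Phi\Phi^*$. Then $B(\Phi,\Psi)\le0$ in each of the following
cases:
\begin{itemize}
 \item[(a)] $B(\Theta,\Theta A)\le0$ for all $A\in\cA_\K$ and all matrices
 $\Theta$ of matching size;
 \item[(b)] $\K=\R$, $B(h,\pm h)\le0$ for all $h\in\R^d$, and $\Psi\Phi^T$ is
 symmetric.
\end{itemize}
\end{lemma}

\begin{proof}
Append $d$ zero columns to $\Phi$, and the columns of
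$(\Phi\Phi^*-\Psi\Psi^*)^{1/2}$ to $\Psi$. This does not decrease
$B(\Phi,\Psi)$ and does not change $\Psi\Phi^T$. So we may assume that
$\Psi\Psi^*=\Phi\Phi^*$. Then $\Phi^*v\mapsto\Psi^*v$ is a well defined isometry
between subspaces of $\K^r$. Extending it to $\K^r$, we get $\Psi=\Phi A$ with
$A$ orthogonal or unitary.

(a) For $\K=\C$ nothing more is needed. For $\K=\R$, by \eqref{eq:trace} we may
assume that $A$ is block diagonal, each block being a planar rotation or
$\pm1$. Every block gives a nonpositive contribution; for a block $\pm1$ apply
the hypothesis to the rotation $\pm I$ and a matrix $\Theta$ with zero second
column.

(b) Write $B(h,k)=B(h,0)+B(0,k)+h^TCk$ with a $d\times d$ matrix $C$. For every
orthogonal $O$, \eqref{eq:trace} gives
\[
 B(\Phi,\Phi O)=B(\Phi,0)+B(0,\Phi)+\tr(C\Phi O\Phi^T).
\]
If $O$ is symmetric, then diagonalizing it shows that this is nonpositive. The
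symmetric contraction $S=\frac12(A+A^T)$ is a convex combination of symmetric
orthogonal matrices, and $\Phi A\Phi^T=\Phi S\Phi^T$ by assumption. Hence
$B(\Phi,\Phi A)\le0$.
\end{proof}

\begin{prop}\label{prop:findim}
Let $X$ be finite dimensional and $N\wds M$. Then
$\|N_t\|_p\le\kappa^{\cA}_{p,X}\|M_t\|_p$ for $t\ge0$, with $\cA=\cA_\K$. If
$\K=\R$ and the pair is symmetric, the same holds with $\cA=\{\pm1\}$.
\end{prop}

\begin{proof}
We treat both statements at once, using case (a) or case (b) of
Lemma~\ref{lem:linalg}. Identify $X$ with $\K^d$ and assume that
$\|M_t\|_p<\infty$. Fix $b>\kappa^{\cA}_{p,X}$, and let $U$ be as in
Proposition \ref{prop:U}. Let $U_\eps$, $0<\eps<1$, be the convolution of $U$
with a smooth probability density supported in the $\eps$-ball. Then $U_\eps$
has properties (3) and (4), $U_\eps\to U$ pointwise, and by (2)
\begin{equation}\label{eq:growth}
 |U_\eps(x,y)|\le C(1+\|x\|+\|y\|)^p .
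\end{equation}

\emph{Step 1: the Hessian.} Let $B$ be the Hessian of $U_\eps$ at any point. By
(3), $B(0,k)\ge0$. Apply (4) to $\Phi=\delta\Theta$ and let $\delta\to0$. Since
$\E\sigma=0$ and $\E\sigma\sigma^T=I/r$, we get $B(\Theta,\Theta A)\le0$ for
$A\in\cA$. So Lemma \ref{lem:linalg} applies to $B$. For matrices with one
column it gives $B(h,\lambda h)\le0$ whenever $\lambda\in\K$, $|\lambda|\le1$.
Thus $U_\eps$, and hence $U$, is concave along every real line with direction
$(h,\lambda h)$. As $U$ is even,
\begin{equation}\label{eq:start}
 U(h,\lambda h)\le U(0,0)=0,\qquad h\in X,\ |\lambda|\le1 .
\end{equation}

\emph{Step 2: the paths.} Put $Z=(M,N)$, with real coordinates $Z^i$, and let
$V=\sum_i[Z^i]^c$. For almost every path, the matrix of densities
$\mathrm d[Z^i,Z^j]^c/\mathrm dV$ is positive semidefinite at $\mathrm dV$-almost
every time $s$. Write it as $\sum_jv_jv_j^T$ with
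$v_j=(h_j,k_j)\in X\times X$, and let $\Phi_s$ and $\Psi_s$ be the matrices with
columns $h_j$ and $k_j$. The continuous part of the nondecreasing process
$[\langle M,x^*\rangle]-[\langle N,x^*\rangle]$ is nondecreasing, and its
density is $\sum_j|\langle h_j,x^*\rangle|^2-\sum_j|\langle k_j,x^*\rangle|^2$.
Letting $x^*$ run through a countable dense set, we obtain
$\Psi_s\Psi_s^*\le\Phi_s\Phi_s^*$ for $\mathrm dV$-almost every $s$. For a
symmetric pair, $\Psi_s\Phi_s^T$ is in addition symmetric.

In the same way, almost surely,
$|\langle\Delta N_s,x^*\rangle|\le|\langle\Delta M_s,x^*\rangle|$ for all $s$
and all $x^*$. Every functional which annihilates $\Delta M_s$ then annihilates
$\Delta N_s$, so $\Delta N_s=\lambda_s\Delta M_s$, and we can take
$|\lambda_s|\le1$ (cf.\ \cite[Lemma 3.6]{Y18}). Likewise $N_0=\lambda_0M_0$
with $|\lambda_0|\le1$.

\emph{Step 3: It\^o's formula.} In It\^o's formula for $U_\eps(Z)$, the second
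order term is $\frac12\int B_s(\Phi_s,\Psi_s)\ud V_s$, where $B_s$ is the
Hessian at $Z_{s-}$. It is nonpositive by Lemma \ref{lem:linalg}. Each jump term
$U_\eps(Z_s)-U_\eps(Z_{s-})-DU_\eps(Z_{s-})\Delta Z_s$ is nonpositive by the
concavity found in Step 1. Hence $U_\eps(Z)\le U_\eps(Z_0)+L$ for a local
martingale $L$ with $L_0=0$.

Let $\tau_n=\inf\{s:\|N_s\|>n\}$. By Step 2,
$\|N_s\|\le n+2\sup_{u\le t}\|M_u\|$ for $s\le t\wedge\tau_n$, and this bound is
in $L^p$ by Doob's inequality. Stop at $t\wedge\tau_n$ and along a localizing
sequence for $L$, and take expectations. By \eqref{eq:growth} and dominated
convergence we can remove the localizing sequence and then let $\eps\to0$. With
(1) and \eqref{eq:start} this gives
\[
 \E\|N_{t\wedge\tau_n}\|^p-b^p\,\E\|M_{t\wedge\tau_n}\|^p
 \le\E\,U(Z_{t\wedge\tau_n})\le\E\,U(Z_0)\le0 .
\]
Since $\|M_{t\wedge\tau_n}\|_p\le\|M_t\|_p$, Fatou's lemma yields
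$\|N_t\|_p\le b\|M_t\|_p$. Now let $b$ decrease to $\kappa^{\cA}_{p,X}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:symm}]
Let $N\wds M$ and fix $t$. The variable $N_t$ takes almost all its values in a
separable subspace $X_0$. Choose unit functionals $x_1^*,x_2^*,\dots\in X^*$
which are norming for $X_0$. Put $E_n=\bigcap_{j\le n}\ker x_j^*$, and let
$Q_n:X\to X/E_n$ be the quotient map. Then $Q_nN\wds Q_nM$, and
$\|Q_nN_t\|\uparrow\|N_t\|$ almost surely. So Proposition \ref{prop:findim}
gives
\begin{equation}\label{eq:red}
 \kappa_{p,X}\le\sup_E\kappa^{\cA_\K}_{p,X/E},
\end{equation}
where $E$ runs over the proper closed subspaces of finite codimension. By
Lemma~\ref{lem:embed}, \eqref{eq:quot} and \eqref{eq:SA},
\[
 \kappa^{\cA_\K}_{p,X/E}\le\sup_A\|S_A\|_{p,X/E}\le\sup_A\|S_A\|_{p,X}
 \le\kappa^c_{p,X}\le\kappa_{p,X}.
\]
This proves the equalities in Theorem \ref{thm:general}. The upper bounds
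follow from \eqref{eq:red} and Lemma \ref{lem:bounds}.

If the pair $M,N$ is symmetric, then so is $Q_nM,Q_nN$, and the same argument
with $\cA=\{\pm1\}$ gives $\|N_t\|_p\le\beta_{p,X}\|M_t\|_p$. Finally, a
discrete martingale and its transform by unimodular scalars, extended as step
functions of time, form a weakly differentially subordinated pair, which is
symmetric if $\K=\R$. So no constant below $\beta_{p,X}$ works in either
theorem.
\end{proof}

\section{Fourier multipliers}\label{sec:mult}

In the rest of the paper all Banach spaces are real.

\subsection{Basic definitions and the main theorem}
A bounded measurable function $m:(0,\infty)\to\C$ will always be extended to
$\R$ by $m(-\xi)=\overline{m(\xi)}$. Then $T_mf=\mathcal F^{-1}(m\mathcal Ff)$
is real for real $f$, so $T_m$ acts on $\mathcal S(\R)\otimes X$. We write
$\|T_m\|_{p,X}\le\infty$ for its norm with respect to $L^p(\R;X)$. The Fourier
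transform $\mathcal Ff=\hat f$ is normalized to be unitary.

\begin{theorem}\label{thm:mult}
Let $X$ be a Banach space.
\begin{itemize}
\item[(i)] Let $\varphi:(0,\infty)\to\C$ be Borel with $|\varphi|\le1$, and let
\begin{equation}\label{eq:laplace}
 m(\xi)=4\xi^2\int_0^\infty ye^{-2y\xi}\varphi(y)\ud y
 =\int_0^\infty ve^{-v}\varphi\Bigl(\frac v{2\xi}\Bigr)\ud v,\qquad\xi>0 .
\end{equation}
Then $\|T_m\|_{p,X}\le\kappa_{p,X}$.
\item[(ii)] Let $m$ be bounded and smooth on $(0,\infty)$. Suppose that for all
$a\in\T$ and $\eps>0$ the set $\{\xi>0:|m(\xi)-a|<\eps\}$ contains arbitrarily
long intervals. Then $\|T_m\|_{p,X}\ge\kappa_{p,X}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Assume that $\kappa_{p,X}<\infty$, and write $\varphi=\alpha-i\gamma$ with
real $\alpha,\gamma$. Let $f\in\mathcal S(\R)\otimes X$ and
$h\in\mathcal S(\R)\otimes X^*$. Let $u$, $\tilde u$ and $w$ be the Poisson
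extensions to the upper half-plane of $f$, of its Hilbert transform and of $h$.
Put
\[
 G(x,y)=\alpha(y)\nabla u(x,y)+\gamma(y)\nabla\tilde u(x,y).
\]
Let $W$ be a planar Brownian motion started at $(x,R)$, let $\E_x$ be the
corresponding expectation, and let $\tau$ be the hitting time of the real axis.
Define
\[
 M_t=u(W_{t\wedge\tau}),\qquad N_t=\int_0^{t\wedge\tau}G(W_s)\cdot\mathrm dW_s .
\]
By the Cauchy--Riemann equations, $\nabla\langle u,x^*\rangle$ and
$\nabla\langle\tilde u,x^*\rangle$ are orthogonal and of equal length. Since
$\alpha^2+\gamma^2\le1$, we have $N\wds M$. Under the measure
$\int_\R\PP_x\ud x$ the exit point $W_\tau$ is distributed according to Lebesgue
measure. H\"older's inequality and \eqref{eq:main} therefore give
\begin{equation}\label{eq:GV}
 \Bigl|\int_\R\E_x\langle N_\infty,h(W_\tau)\rangle\ud x\Bigr|
 \le\kappa_{p,X}\|f\|_p\|h\|_{p'} .
\end{equation}
Brownian motion on the half-line, started at $R$ and killed at $0$, has the
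Green function $2\min\{y,R\}$. So, by It\^o's isometry, the integral in
\eqref{eq:GV} equals
\[
 \int_0^\infty\!\!\int_\R2\min\{y,R\}\,\langle G,\nabla w\rangle\ud x\ud y,
\]
where the pairing is summed over the two components. By Plancherel's theorem
$y^{1/2}G$ and $y^{1/2}\nabla w$ are square integrable, and
\[
 \int_\R\langle G,\nabla w\rangle\ud x
 =\int_\R2\xi^2e^{-2y|\xi|}\bigl(\alpha(y)-i\gamma(y)\sign\xi\bigr)
 \langle\hat f(\xi),\hat h(-\xi)\rangle\ud\xi .
\]
Hence the integral in \eqref{eq:GV} tends to $\int_\R\langle T_mf,h\rangle\ud x$
as $R\to\infty$. Taking the supremum over $h$ proves (i).

(ii) Assume that $\|T_m\|_{p,X}<\infty$. By \eqref{eq:red} and \eqref{eq:quot}
it suffices to show that $\kappa^{\cA_\R}_{p,X}\le\|T_m\|_{p,X}$ for finite
dimensional $X$. Let $f,g$ be as in \eqref{eq:rot}, with finite sums
$\phi_k=\sum_\nu z_1^{\nu_1}\cdots z_{k-1}^{\nu_{k-1}}x_{k,\nu}$. Fix $\eps>0$.
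By the hypothesis we can choose $\lambda_1,\dots,\lambda_n\in\R$, in this order,
so that all the numbers
\[
 \omega_{k,\nu}=\lambda_k+\sum_{j<k}\nu_j\lambda_j
\]
are positive and satisfy $|m(\omega_{k,\nu})-a_k|<\eps$. For $z\in\T^n$ and
$t\in\R$ put $f_z(t)=f(z_1e^{i\lambda_1t},\dots,z_ne^{i\lambda_nt})$, and define
$g_z$ in the same way.

Take a real $\psi\in\mathcal S(\R)$ with $\|\psi\|_p=1$ and $\hat\psi$ compactly
supported, and let $\psi_\delta(t)=\delta^{1/p}\psi(\delta t)$. For $\omega>0$,
rescaling gives
\[
 \bigl\|T_m(e^{i\omega\cdot}\psi_\delta)-m(\omega)e^{i\omega\cdot}\psi_\delta\bigr\|_p
 =\bigl\|\mathcal F^{-1}\bigl[(m(\omega+\delta\,\cdot)-m(\omega))\hat\psi\bigr]\bigr\|_p .
\]
This tends to zero with $\delta$, because the function in square brackets tends
to zero in $\mathcal S(\R)$. Sum over the finitely many $\omega_{k,\nu}$ and take
real parts. For small $\delta$ we obtain, uniformly in $z$,
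\[
 \|g_z\psi_\delta\|_p\le\|T_m(f_z\psi_\delta)\|_p+C\eps
 \le\|T_m\|_{p,X}\|f_z\psi_\delta\|_p+C\eps,
\]
where $C$ depends only on the $x_{k,\nu}$. By the invariance of Haar measure,
$\int_{\T^n}\|f_z\psi_\delta\|_p^p\ud z=\|f\|_p^p$, and likewise for $g$. Taking
$L^p(\T^n)$-norms and letting $\eps\to0$ gives
$\|g\|_p\le\|T_m\|_{p,X}\|f\|_p$.
\end{proof}

\subsection{Examples of Theorem \ref{thm:mult}}
Together with Theorem \ref{thm:general}, the first two examples prove
Theorem \ref{thm:introA}.

\begin{example}
For $\varphi(y)=\exp(i\sqrt{|\log2y|})$ the symbol \eqref{eq:laplace} is $m_*$.
It is smooth on $(0,\infty)$ by the first formula in \eqref{eq:laplace}. By
dominated convergence, $m_*(\xi)-\exp(i\sqrt{\log\xi})\to0$ as $\xi\to\infty$.
The function $\sqrt{\log\xi}$ tends to infinity and its derivative tends to
zero, so (ii) applies as well as (i). Hence
\[
 \|T_{m_*}\|_{p,X}=\kappa_{p,X}.
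\]
In particular the norm of $T_{m_*}$ on $L^p(\R)$ is $p^*-1$.
\end{example}

\begin{example}
Let $s\in\R\setminus\{0\}$. For $\varphi(y)=c(2y)^{-is}$ the symbol
\eqref{eq:laplace} is $c\,\Gamma(2-is)\xi^{is}$, which equals
$|\Gamma(2-is)|\,m_s(\xi)$ for a suitable $c\in\T$. As in the previous example,
$m_s$ satisfies the hypothesis of (ii). Therefore
\[
 \kappa_{p,X}\le\|T_{m_s}\|_{p,X}\le\frac{\kappa_{p,X}}{|\Gamma(2-is)|},
\]
and $\|T_{m_s}\|_{p,X}\to\kappa_{p,X}$ as $s\to0$.
\end{example}

\begin{example}
For $\varphi\equiv-i$ we get the Hilbert transform, so
$\hbar_{p,X}\le\kappa_{p,X}$. With Theorem \ref{thm:general} this recovers
\eqref{eq:OY}.
\end{example}

\begin{remark}
Part (ii) relies on the decomposition of an orthogonal matrix into planar
rotations. Unitary matrices have no such decomposition in a real basis, and we
do not claim an analogue of \eqref{eq:intromult} for subordination defined by
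complex functionals.
\end{remark}

\section{Hilbert transform and the range of the sharp constant}\label{sec:hilb}

This section contains the proof of Theorem \ref{thm:introB}. The following facts
are immediate from the definitions, with $C$ standing for any one of $\beta$,
$\hbar$, $\kappa$. The constant $C_{p,X}$ does not increase on passing to a
subspace, and
\begin{gather*}
 C_{p,X}\le d(X,Y)\,C_{p,Y},\\
 C_{p,X\oplus_pY}=\max\{C_{p,X},C_{p,Y}\},\qquad
 C_{p,X\oplus_1Y}\le C_{p,X}+C_{p,Y},
\end{gather*}
where $d$ is the Banach--Mazur distance. By Fubini's theorem, $L^q(\T^n;X)$ has
the same constants $\beta_q$ and $\hbar_q$ as $X$.

\subsection{Adding the constants of two spaces}
The constants of an $\ell^p$-sum are the maxima of the constants of the
summands. We need a construction which produces their sums instead, up to a
common factor.

\begin{prop}\label{prop:add}
Let $1<p<\infty$ and $0<\eps<1$. There is $q\in(p,\infty)$ with the following
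property. For any finite dimensional $X_1,X_2$ there is a finite dimensional $Z$
such that
\begin{align*}
 \beta_{p,Z}&\le(1+\eps)\,p'\,(\beta_{q,X_1}+\beta_{q,X_2}),\\
 \hbar_{p,Z}&\le(1+\eps)\,p'\,(\hbar_{q,X_1}+\hbar_{q,X_2}),\\
 \kappa_{p,Z}&\ge(1-\eps)\,p'\,(\kappa_{q,X_1}+\kappa_{q,X_2}).
\end{align*}
\end{prop}

The factor $p'$ is the constant of Doob's inequality. The upper bounds come from
the next lemma, whose proof is a version of Lenglart's domination argument
\cite{Len}.

\begin{lemma}\label{lem:extrap}
Given $p$ and $\delta>0$, there is $q_0>p$ such that for all $q\ge q_0$ and all
finite dimensional $Z$,
\[
 \beta_{p,Z}\le(1+\delta)p'\beta_{q,Z},\qquad
 \hbar_{p,Z}\le(1+\delta)p'\hbar_{q,Z}.
\]
\end{lemma}

\begin{proof}
Let $M,N$ be bounded continuous $Z$-valued martingales such that $M_0$ is
deterministic and
\begin{equation}\label{eq:dom}
 \|N_\tau\|_q\le K\|M_\tau\|_q\quad\text{for all stopping times }\tau\le\infty .
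\end{equation}
Put $H=K\sup_t\|M_t\|$ and fix $\theta\in(0,1)$. We claim that for $\lambda>0$
\[
 \PP(\|N_\infty\|>\lambda)\le\PP(H\ge\theta\lambda)
 +\lambda^{-q}\,\E\min\{H,\theta\lambda\}^q .
\]
If $K\|M_0\|\ge\theta\lambda$, the first term on the right is $1$. Otherwise let
$\tau=\inf\{t:K\|M_t\|\ge\theta\lambda\}$. Then $N_\tau=N_\infty$ on
$\{H<\theta\lambda\}$, and $K\|M_\tau\|\le\min\{H,\theta\lambda\}$ by
continuity. So the claim follows from \eqref{eq:dom} and Chebyshev's inequality.
Integrating it against $p\lambda^{p-1}\ud\lambda$ and using Doob's inequality,
we get
\[
 \E\|N_\infty\|^p\le\Bigl(\theta^{-p}+\frac{q\,\theta^{q-p}}{q-p}\Bigr)\E H^p,
 \qquad \E H^p\le(p'K)^p\,\E\|M_\infty\|^p .
\]
Choose $\theta$ close to $1$ and then $q_0$ large. For $q\ge q_0$ this gives
$\|N_\infty\|_p\le(1+\delta)p'K\|M_\infty\|_p$.

The martingales which Lemma \ref{lem:embed} associates with a $\{\pm1\}$-pair
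are integrals with respect to a one-dimensional Brownian motion. They and their
stopped versions form symmetric pairs, so \eqref{eq:dom} holds with
$K=\beta_{q,Z}$ by Theorem \ref{thm:symm}. This proves the first inequality,
because $\beta_{p,Z}\le\kappa^{\{\pm1\}}_{p,Z}$ by
Proposition \ref{prop:findim}.

For the second, take a $Z$-valued trigonometric polynomial and its conjugate
function, extend them harmonically to the disc, and compose with a Brownian
motion started at $0$ and stopped on $\T$. The resulting martingales and their
stopped versions satisfy the assumptions of Theorem \ref{thm:orth}. So
\eqref{eq:dom} holds with $K=\hbar_{q,Z}$.
\end{proof}

For the lower bound we need almost extremal martingales whose terminal norms are
not random. Call a pair of $Y$-valued random variables $(\xi,\eta)$
\emph{attainable} if it has the law of $(M_1,N_1)$ for bounded martingales
$N\wds M$ on $[0,1]$ with $M_0=N_0=0$. In that case
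$\|\eta\|_p\le\kappa_{p,Y}\|\xi\|_p$ for every $p$. Such martingales can be
continued in two ways:
\begin{itemize}
 \item we may \emph{run} another attainable pair, that is, add an independent
 copy of its martingales, multiplied by a bounded scalar which is already known;
 \item we may let $M$ make a bounded jump with conditional mean zero, while $N$
 stays where it is.
\end{itemize}
Both operations preserve the martingale property and weak differential
subordination. After finitely many of them and a rescaling of time we again have
an attainable pair.

\begin{lemma}\label{lem:block}
Let $X$ be finite dimensional and $0<K<\kappa_{q,X}$. Then there are $n\ge1$, a
finite dimensional subspace $Y$ of $L^q(\T^n;X)$, and an attainable pair
$(\xi,\eta)$ in $Y$ with $\|\xi\|=1$ and $\|\eta\|\ge K$ almost surely.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:findim} there are trigonometric polynomials $f,g$ of
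the form \eqref{eq:rot} with $\|f\|_q=1$ and $\|g\|_q\ge K$. Let $Y$ be the space
of $X$-valued trigonometric polynomials on $\T^n$ of degree at most $D$, with
$D$ large. Define $F,G:\T^n\to Y$ by $F(z)(\zeta)=f(z\zeta)$ and
$G(z)(\zeta)=g(z\zeta)$. Then $\|F(z)\|_Y=1$ and $\|G(z)\|_Y\ge K$ for every
$z$. Moreover, $(F,G)$ is again of the form \eqref{eq:rot}, with the same $a_k$
and with the $(Y+iY)$-valued coefficients
\[
 (z_1,\dots,z_{k-1})\mapsto
 \bigl[\zeta\mapsto\zeta_k\phi_k(z_1\zeta_1,\dots,z_{k-1}\zeta_{k-1})\bigr].
\]
Apply Lemma \ref{lem:embed} and map the time interval $[0,\infty]$ onto $[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:add}]
Choose $\delta\in(0,1)$ with $(1+\delta)^2\le1+\eps$ and
$(1-\delta)^4\ge1-\eps$, and an integer $k$ with $(1-\delta)^k\le\delta$. The
constant in Doob's inequality is sharp (see \cite{DG}), so there is a
nonnegative simple martingale $(w_j)_{j=0}^J$ with $w_0=1$ and
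\[
 \bigl\|\max_jw_j\bigr\|_p\ge(1-\delta)p'\|w_J\|_p .
\]
Put $R=k(J+1)$. Choose $q$ so large that $R^{1/q}\le1+\delta$ and
Lemma \ref{lem:extrap} applies. These choices depend only on $p$ and $\eps$.

For $i=1,2$ let $Y_i$ and $(\xi_i,\eta_i)$ be given by Lemma \ref{lem:block} for
$X_i$ and $K_i=(1-\delta)\kappa_{q,X_i}$. Define
\[
 Y=Y_1\oplus_1Y_2,\qquad Z=\ell^\infty_R(Y).
\]
Since $d(Z,\ell^q_R(Y))\le R^{1/q}$, Lemma \ref{lem:extrap} gives
\[
 \beta_{p,Z}\le(1+\delta)p'\beta_{q,Z}\le(1+\delta)^2p'\beta_{q,Y}
 \le(1+\eps)p'(\beta_{q,X_1}+\beta_{q,X_2}),
\]
and the same holds for $\hbar$. We prove the lower bound in three steps. Put
$L=(1-\delta)(K_1+K_2)$.

\emph{Step 1: both gains, with small probability.} In $Y$, run
$(1-\delta)(\xi_1,\eta_1)$. Then let $M$ jump from $(1-\delta)\xi_1$ to $\xi_1$
with probability $1-\delta$, and to $0$ with probability $\delta$. In the second
case run $(\xi_2,\eta_2)$, so that $M$ ends at $(0,\xi_2)$ and $N$ ends at
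$((1-\delta)\eta_1,\eta_2)$. We obtain an attainable pair $(\xi,\eta)$ in $Y$
with $\|\xi\|=1$ almost surely and $\PP(\|\eta\|\ge L)\ge\delta$.

\emph{Step 2: both gains, with large probability.} Run $k$ independent copies of
this pair, one in each coordinate of $\ell^\infty_k(Y)$. We obtain an attainable
pair $(\xi,\eta)$ in $\ell^\infty_k(Y)$ with $\|\xi\|=1$ almost surely and
\[
 \PP(\|\eta\|\ge L)\ge1-(1-\delta)^k\ge1-\delta .
\]

\emph{Step 3: the factor $p'$.} Write $Z=\ell^\infty_{J+1}(\ell^\infty_k(Y))$.
Let $(\xi^j,\eta^j)$, $0\le j\le J$, be copies of the pair from Step 2,
independent of each other and of $(w_j)$. For $j=0,\dots,J$ in turn, run
$w_j(\xi^j,\eta^j)$ in the $j$th coordinate; then, if $j<J$, reveal $w_{j+1}$ and
let $M$ jump
\[
 \text{from}\quad w_j(\xi^0,\dots,\xi^j,0,\dots,0)\quad\text{to}\quad
 w_{j+1}(\xi^0,\dots,\xi^j,0,\dots,0).
\]
This jump has conditional mean zero. Hence the pair $\xi=(w_J\xi^j)_{j=0}^J$,
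$\eta=(w_j\eta^j)_{j=0}^J$ is attainable in $Z$, and $\|\xi\|=w_J$. Condition on
$(w_j)$ and look at a coordinate where $w_j$ is largest. This gives
$\E\|\eta\|^p\ge(1-\delta)L^p\,\E\max_jw_j^p$. Therefore
\[
 \kappa_{p,Z}\ge(1-\delta)^2p'L=(1-\delta)^4p'(\kappa_{q,X_1}+\kappa_{q,X_2}).
 \qedhere
\]
\end{proof}

\subsection{Spaces with prescribed constants}
We apply Proposition \ref{prop:add} to the following examples, which are taken
from \cite[Theorem 1.1 and Corollary 1.3]{LvN}.

\begin{theorem}[Lorist, van Neerven]\label{thm:LvN}
There are finite dimensional real Banach spaces $E_n$ and $F_n$, $n\ge1$, such
that for every $q\in(1,\infty)$
\[
 \beta_{q,E_n}\eqsim_qn,\quad\hbar_{q,E_n}\eqsim_q\sqrt n,\qquad
 \hbar_{q,F_n}\eqsim_qn,\quad\beta_{q,F_n}\eqsim_q\sqrt n .
\]
\end{theorem}

To reach exact values we deform the norms.

\begin{lemma}\label{lem:deform}
Let $X$ be finite dimensional, let $C$ be one of $\beta,\hbar,\kappa$, and let
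$C_{q,\R}\le t\le C_{q,X}$. Then there is a finite dimensional $X'$ with
$C_{q,X'}=t$ such that none of its three constants with exponent $q$ exceeds the
corresponding constant of $X$.
\end{lemma}

\begin{proof}
Identify $X$ with $\R^d$. For $0\le s\le1$ let $X^s$ be $\R^d$ with the norm
$(s\|x\|_X^q+(1-s)\|x\|_{\ell^q_d}^q)^{1/q}$. It embeds isometrically into
$X\oplus_q\ell^q_d$, whose constants are those of $X$. The function
$s\mapsto C_{q,X^s}$ is continuous, because $X^s$ depends continuously on $s$ in
the Banach--Mazur distance. Its values at $0$ and $1$ are $C_{q,\R}$ and
$C_{q,X}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introB}]
Apply Theorem \ref{thm:LvN}, with $n$ about a large multiple of $u$, and then
Lemma \ref{lem:deform}. For every $q$ and all large $u$ we get finite
dimensional spaces $E(q,u)$ and $F(q,u)$ with
\[
 \beta_{q,E(q,u)}=\hbar_{q,F(q,u)}=u,\qquad
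 \hbar_{q,E(q,u)}+\beta_{q,F(q,u)}\lesssim_q\sqrt u .
\]
By \eqref{eq:OY}, the constant $\kappa_q$ of each of them lies between $u$ and
$u+O(\sqrt u)$.

Choose $\eps\in(0,1)$ with $(1-\eps)^2(a+b)>c$, and let $q$ be as in
Proposition \ref{prop:add}. Apply that proposition to
\[
 X_1=E\bigl(q,(1-\eps)at/p'\bigr),\qquad X_2=F\bigl(q,(1-\eps)bt/p'\bigr).
\]
For large $t$ the resulting space $Z$ satisfies
\begin{align*}
 \beta_{p,Z}&\le(1-\eps^2)at+O(\sqrt t)<at,\\
 \hbar_{p,Z}&\le(1-\eps^2)bt+O(\sqrt t)<bt,\\
 \kappa_{p,Z}&\ge(1-\eps)^2(a+b)t>ct .
\end{align*}
Lemma \ref{lem:deform}, with exponent $p$, gives a space $Z'$ with
$\kappa_{p,Z'}=ct$, $\beta_{p,Z'}<at$ and $\hbar_{p,Z'}<bt$. Put
\[
 X=Z'\oplus_pE(p,at)\oplus_pF(p,bt).
\]
The triples $(\beta_p,\hbar_p,\kappa_p)$ of the last two summands are
\[
 \bigl(at,\,O(\sqrt t),\,at+O(\sqrt t)\bigr)\quad\text{and}\quad
 \bigl(O(\sqrt t),\,bt,\,bt+O(\sqrt t)\bigr).
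\]
Each constant of $X$ is the maximum over the three summands. Since
$\max\{a,b\}<c$, the triple of $X$ is $(at,bt,ct)$ for all large $t$.
\end{proof}

\end{document}
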